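\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newcounter{claim}
\newenvironment{proof}[1][Proof]
  {\par\noindent\setcounter{claim}{0}{\sc #1.}\ }
  {\hfill$\Box$\par\vspace{2ex}}
\newenvironment{claim}
  {\par\refstepcounter{claim}\vspace{1ex}\noindent(\arabic{claim})\ \itshape}
  {\par\vspace{1ex}}
\newenvironment{proofclaim}
  {\par\noindent}
  {\ Thus~(\arabic{claim}) holds.\par\vspace{2ex}}
\newcommand{\sm}{\setminus}

\title{Short proofs for wheel-free planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is \emph{wheel-free} if no vertex outside a chordless cycle has
three or more neighbors on it. Aboulker, Chudnovsky, Seymour and
Trotignon showed that the 3-connected wheel-free planar graphs with no
clique cutset are line graphs, and that three colors suffice for all
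wheel-free planar graphs. We give short, self-contained proofs of both
theorems, based on one local statement about the neighbors of a vertex.
\end{abstract}

\section{Introduction}

Graphs are finite, and simple unless we call them multigraphs. A
\emph{hole} is a chordless cycle on four or more vertices. A
\emph{clique cutset} is a clique, possibly empty, whose deletion leaves
a disconnected graph.

A chordless cycle, together with a further vertex adjacent to three or
more of its vertices, is a \emph{wheel}, and that vertex is its
\emph{center}. The cycle may be a triangle. A graph is
\emph{wheel-free} if none of its induced subgraphs is a wheel.
Wheel-free graphs are NP-hard to recognize~\cite{DTT}, and their
chromatic number is unbounded, as shown by Davies~\cite{Davies} and by
Pournajafi and Trotignon~\cite{PT}. Some subclasses are nevertheless
well understood.

\begin{itemize}
\item Wheel-free graphs with no induced subdivision of $K_4$ have a
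  decomposition theorem and are 3-colorable~\cite{LMT}.
\item Wheel-free graphs with no induced subdivision of $K_{2,3}$ also
  have a decomposition theorem~\cite{RTV}.
\end{itemize}

Our subject is the planar case, where Aboulker, Chudnovsky, Seymour and
Trotignon~\cite{ACST} obtained the following two results.

\begin{theorem}\label{th:struct}
  Every 3-connected wheel-free planar graph with no clique cutset is a
  line graph.
\end{theorem}

\begin{theorem}\label{th:col}
  Wheel-free planar graphs have chromatic number at most three.
\end{theorem}

The proofs in~\cite{ACST} are the only earlier ones that we know. For
Theorem~\ref{th:struct}, a first case analysis, on the chords of the
cycle surrounding the center of a claw, produces a three-vertex cutset
that spans an edge (an \emph{$I$-cutset}). A second one, using two
successive choices of a minimal disc, finds a wheel from a smallest
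side of such a cutset. Theorem~\ref{th:col} is then deduced from an
extension of Theorem~\ref{th:struct} to graphs with one subdivided
edge, a description of the line graphs that arise, and an edge-coloring
theorem for almost chordless graphs.

We surround a vertex $z$ by a different cycle: a face boundary of a
maximal induced subgraph of $G\sm z$ with no clique cutset. This cycle
has no chords to analyze, and it yields a criterion for $z$ to have
degree three and lie in a triangle (Theorem~\ref{th:local}). The
criterion replaces both case analyses. Two applications of it dispose
of the three-vertex cutsets, and a third proves
Theorem~\ref{th:struct}. For Theorem~\ref{th:col} it is then enough to
find an even hole whose vertices have degree three, so the three
auxiliary results above are not needed.

Several ingredients come from~\cite{ACST}. Theorem~\ref{th:diamond} and
its proof are theirs. So is the plan of examining a smallest side of a
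cutset, which we follow in Theorems~\ref{th:pocket} and~\ref{th:even}.
Claims~(\ref{c:one}) and~(\ref{c:path}) in the proof of
Theorem~\ref{th:pocket} also have counterparts there. Maximal induced
subgraphs with no clique cutset are familiar from decomposition by
clique separators, see Tarjan~\cite{Tarjan}. The use of an even cycle
of low-degree vertices in coloring goes back to Gallai~\cite{Gallai}.

Theorem~\ref{th:struct} is proved in Section~\ref{sec:struct}, and
Section~\ref{sec:col} deals with coloring.

\subsection*{Notation, definitions and preliminaries}

For $X\subseteq V(G)$, we write $G[X]$ for the subgraph induced by $X$,
$G\sm X$ for the graph left by deleting $X$, and $N(X)$ for the set of
vertices outside $X$ with a neighbor in $X$. Components, paths and
cycles are identified with their vertex sets when convenient.

We use the Jordan curve theorem and three textbook facts,
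see~\cite{Diestel}. Every face of a 2-connected plane graph is bounded
by a cycle. A planar graph has no $K_{3,3}$ minor. A non-null graph
with no hole has a vertex whose neighbors form a clique
(Dirac~\cite{Dirac}).

\section{Wheel-free planar graphs with no clique cutset}
\label{sec:struct}

Throughout this section, \emph{$G$ is a wheel-free planar graph with no
clique cutset}.

\begin{theorem}\label{th:diamond}
  No edge of $G$ lies in two triangles.
\end{theorem}

\begin{proof}
  Suppose that $xys$ and $xyt$ are distinct triangles. Take a chordless
  path from $s$ to $t$ in $G\sm\{x,y\}$, and let $P$ be its shortest
  initial segment such that both $x$ and $y$ have a neighbor in
  $P\sm s$. For one of them, say $x$, the only such neighbor is the
  last vertex of $P$. Then $P$ and $x$ form a chordless cycle on which
  $y$ has three neighbors, a contradiction.
\end{proof}

Call a vertex $z$ \emph{good} if it has degree three and lies in a
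triangle. By Theorem~\ref{th:diamond}, exactly one edge at a good
vertex $z$ lies in no triangle. We denote this edge by $zz^*$.

\begin{theorem}\label{th:hole}
  Let $H$ be a hole of $G$ and let $z\notin H$. There is a hole $D$
  with $z\notin D$ such that the component $K$ of $G\sm D$ containing
  $z$ is disjoint from $H$, and $N(A)\cap D$ is a clique for every
  component $A$ of $K\sm z$.
\end{theorem}

\begin{proof}
  Let $M$ be a maximal induced subgraph of $G\sm z$ that includes $H$
  and has no clique cutset. It exists because $H$ has no clique cutset.

  For every component $A$ of $G\sm(M\cup\{z\})$, the set $N(A)\cap M$
  is a clique. Otherwise, join two nonadjacent vertices of this set by
  a chordless path $P$ with interior in $A$. For any clique $T$, the
  graph $M\sm T$ is connected, and every component of $P\sm T$ contains
  an end of $P$. So $G[M\cup P]$ has no clique cutset, contrary to
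  maximality.

  Draw $G$ in the plane. Since $M$ is 2-connected, the face of $M$
  containing $z$ is bounded by a cycle $D$. This cycle is chordless,
  because by the Jordan curve theorem the ends of a chord would form a
  clique cutset of $M$. The component $K$ of $G\sm D$ containing $z$ is
  drawn within the face, so it is disjoint from $M$, and the components
  of $K\sm z$ are components of $G\sm(M\cup\{z\})$. Finally, $D$ is not
  a triangle, since it would then be a clique separating $K$ from
  $H\sm D$.
\end{proof}

A \emph{pocket at $z$} is a component $A$ of $G\sm\{z,x,y\}$, where
$xy$ is an edge of some hole $D$ disjoint from $A\cup\{z\}$. The path
$D\sm\{x,y\}$ then lies in another component $B$ of $G\sm\{z,x,y\}$,
which we call \emph{opposite} to $A$. Note that $N(B)=\{z,x,y\}$,
because $\{x,y\}$ is not a cutset. A pocket is \emph{trivial} if it
consists of a single vertex of degree three. Here is the local
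criterion.

\begin{theorem}\label{th:local}
  Let $H$ be a hole of $G$ and let $z\notin H$. Suppose that some three
  neighbors of $z$ lie outside all nontrivial pockets at $z$ that are
  disjoint from $H$. Then $z$ is good and $z^*\notin H$.
\end{theorem}

\begin{proof}
  Take $D$ and $K$ from Theorem~\ref{th:hole}. Every component of
  $K\sm z$ is a pocket at $z$ disjoint from $H$. So each of the three
  given neighbors $u,u',w$ is either on $D$ or is a \emph{cap}: a
  vertex of $K$ whose neighbors are exactly $z$ and the two ends of an
  edge of $D$. As $G$ is wheel-free, they are not all on $D$. Say that
  $w$ is a cap, on the edge $pq$. The set $K\sm w$ is connected. Put
  $T=N(K\sm w)\cap D$.

  \begin{claim}\label{c:clique}
    $T$ is a clique.
  \end{claim}

  \begin{proofclaim}
    Suppose not. Walk around $D$ from $p$ to $q$ without using the edge
    $pq$, and let $p'$ and $q'$ be the first and last vertices of $T$
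    that are met. Since $T$ is not a clique, $p'$ and $q'$ are
    distinct, and they are nonadjacent unless $p'=p$ and $q'=q$. Let
    $S$ be the path of $D$ from $p'$ to $q'$ that uses $pq$. Its
    interior is disjoint from $T$. Let $L$ be a shortest path from $p'$
    to $q'$ whose interior is nonempty and included in $K\sm w$. Then
    $S\cup L$ is a chordless cycle through $p$ and $q$. Since $w$ is
    not the center of a wheel, $z\notin L$.

    Hence the interior of $L$ lies in a component $A\neq\{w\}$ of
    $K\sm z$. As $N(A)\cap D$ is a clique, $p'=p$, $q'=q$ and
    $N(A)=\{z,p,q\}$. Now $\{w\}$, $A$ and the component opposite to
    $A$ each contain neighbors of all of $z,p,q$. This gives a
    $K_{3,3}$ minor, a contradiction.
  \end{proofclaim}

  Thus $|T|\le 2$, and each of $u,u'$ is in $T$ or is a cap on $T$.
  Suppose that one of them, say $u$, is a cap. If $u'$ is also a cap,
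  then the edge spanned by $T$ lies in two triangles. If $u'\in T$,
  then $uu'$ does. Both contradict Theorem~\ref{th:diamond}. So
  $T=\{u,u'\}$ and $zuu'$ is a triangle. This triangle would separate
  any vertex of $K\sm\{z,w\}$ from $w$, so $K=\{z,w\}$. Therefore
  $N(z)=\{u,u',w\}$, and $z^*=w\notin H$.
\end{proof}

A set $X\subseteq V(G)$ is \emph{firm} if $|N(Y)|\ge 3$ for every
nonempty $Y\subseteq X$. Subsets of a firm set are firm, and its
vertices have degree at least three.

\begin{theorem}\label{th:pocket}
  Every firm pocket of $G$ is trivial.
\end{theorem}

\begin{proof}
  Let $A$ be a smallest counterexample. Say that $A$ is a pocket at
  $v$, given by the edge $xy$ of a hole $D$, and let $B$ be the
  opposite component. Then $|A|\ge 2$ and $N(A)=N(B)=\{v,x,y\}$.

  \begin{claim}\label{c:apply}
    Let $H$ be a hole that meets $A$, and let $z\notin H$ satisfy
    $\{v,x,y\}\subseteq H\cup\{z\}$. If $z$ has at least three
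    neighbors in $A\cup\{v,x,y\}$, then $z$ is good and $z^*\notin H$.
  \end{claim}

  \begin{proofclaim}
    A pocket at $z$ disjoint from $H$ avoids $v$, $x$ and $y$. If it
    contains one of these neighbors, it is therefore a subset of
    $A\sm H$, and so is trivial by the choice of $A$. Hence
    Theorem~\ref{th:local} applies.
  \end{proofclaim}

  \begin{claim}\label{c:one}
    Each of $x,y$ is nonadjacent to $v$ and has exactly one neighbor
    in~$A$.
  \end{claim}

  \begin{proofclaim}
    The cutset $\{v,x,y\}$ is not a clique, so we may assume that $y$
    is nonadjacent to $v$. Two chordless paths from $y$ to $v$, with
    interiors in $A$ and $B$ respectively, form a hole $H$. If $x$ has
    two neighbors in $A\cup\{v\}$, then, counting $y$ as the third,
    (\ref{c:apply}) shows that $x$ has degree three. But $x$ has a
    fourth neighbor in $B$. So $x$ has only one neighbor in
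    $A\cup\{v\}$, and it is in $A$ since $x\in N(A)$. In particular $x$
    is nonadjacent to $v$, and we can repeat the argument with $x$ and
    $y$ exchanged.
  \end{proofclaim}

  \begin{claim}\label{c:path}
    Up to exchanging $x$ and $y$, there is a chordless path $Q$ in
    $G\sm A$ from $v$ to $y$ whose last edge is $xy$.
  \end{claim}

  \begin{proofclaim}
    Let $T$ consist of $x$, $y$ and their common neighbors. By
    Theorem~\ref{th:diamond} it is a clique, so $G\sm T$ is connected.
    This graph contains $v$ and the neighbor of $x$ in $D\sm y$. In
    $G\sm T$, take a shortest path from $v$ to a vertex outside $A$
    that is adjacent to $x$ or $y$. It avoids $A$, because
    $N(A)\sm T=\{v\}$. Its last vertex is adjacent to only one of
    $x,y$, say $x$. Appending $x$ and then $y$ gives $Q$.
  \end{proofclaim}

  Let $z$ be the neighbor of $x$ in $A$, and let $A'$ be a component of
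  $A\sm z$. Then $N(A')\subseteq\{z,y,v\}$, with equality since $A$ is
  firm. So the unique neighbor of $y$ in $A$ lies in $A'$, and is not
  $z$. By~(\ref{c:one}), it follows that $zx$ lies in no triangle. A
  chordless path from $y$ to $v$ with interior in $A'$ forms with $Q$ a
  hole $H$ that meets $A$, contains $v,x,y$ and avoids $z$. The vertex
  $z$ has at least three neighbors, all in $A\cup\{v,x,y\}$, so
  by~(\ref{c:apply}) it is good and $z^*\notin H$. But $z^*=x\in H$, a
  contradiction.
\end{proof}

\begin{theorem}\label{th:good}
  Let $H$ be a hole of $G$, and let $z$ lie in a firm component of
  $G\sm H$. Then $z$ is good and $z^*\notin H$.
\end{theorem}

\begin{proof}
  The vertex $z$ has at least three neighbors. A pocket at $z$ that is
  disjoint from $H$ and contains one of them lies in the same component
  of $G\sm H$ as $z$. It is thus firm, and trivial by
  Theorem~\ref{th:pocket}. Apply Theorem~\ref{th:local}.
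\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:struct}]
  Suppose that $G$ is 3-connected, and let $z\in V(G)$. As $G$ has no
  $K_4$, the connected graph $G\sm z$ is not complete, so it has a
  chordless path $pqr$. Take a chordless path from $p$ to $r$ in
  $G\sm\{z,q\}$. By Theorem~\ref{th:diamond} it contains a non-neighbor
  of $q$, so one of its subpaths forms with $q$ a hole $H$ avoiding
  $z$. By 3-connectivity, $V(G)\sm H$ is firm. Hence, by
  Theorem~\ref{th:good}, \emph{every vertex $z$ of $G$ is good}.

  So the triangles of $G$ partition $V(G)$, and the remaining edges
  form a perfect matching. Let $R$ be the cubic multigraph obtained by
  contracting each triangle to a vertex. Then $G$ is the line graph of
  the graph obtained by subdividing each edge of $R$ once: a vertex $z$
  corresponds to the half of $zz^*$ incident with the triangle of $z$.
\end{proof}

The proof also identifies these line graphs. The multigraph $R$ is
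planar, and it is 3-edge-connected because its edge cuts are edge cuts
of $G$. Being cubic, it is either three parallel edges or a simple
3-connected graph. This says exactly that $G$ is \emph{basic} in the
sense of~\cite{ACST}.

\section{Coloring with three colors}
\label{sec:col}

\begin{theorem}\label{th:even}
  Let $G$ be a non-null wheel-free planar graph with no clique cutset
  and with minimum degree at least three. Then $G$ has an even hole all
  of whose vertices have degree three.
\end{theorem}

\begin{proof}
  We first locate enough good vertices.

  \begin{claim}\label{c:set}
    There is a nonempty set $C$ of good vertices such that, for every
    $z\in C$, the set $C$ contains $z^*$ and another neighbor of $z$.
  \end{claim}

  \begin{proofclaim}
    If $G$ is 3-connected, the proof of Theorem~\ref{th:struct} shows
    that we can take $C=V(G)$. Otherwise, choose a cutset $\{a,b\}$ and
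    a component $C$ of $G\sm\{a,b\}$ with $|C|$ minimum. Since $G$ has
    no clique cutset, $a$ and $b$ are nonadjacent and both have
    neighbors in every component of $G\sm\{a,b\}$. Every nonempty
    proper subset $Y$ of $C$ has $|N(Y)|\ge 3$, as otherwise the cutset
    $N(Y)$ would leave a smaller component. So proper subsets of $C$
    are firm.

    Let $z\in C$. Since $z$ has degree at least three, $C\sm z$ has a
    component $Y$, and $N(Y)=\{z,a,b\}$ because $Y$ is firm. Take two
    chordless paths from $a$ to $b$, one through $Y$ and one through a
    component of $G\sm\{a,b\}$ other than $C$. They form a hole $H$,
    and the component of $G\sm H$ containing $z$ is a proper subset of
    $C$. By Theorem~\ref{th:good}, $z$ is good and $z^*\notin\{a,b\}$,
    so $z^*\in C$. The other two neighbors of $z$ are adjacent, so at
    least one of them is in $C$ as well.
  \end{proofclaim}

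  Every vertex of $G[C]$ has two nonadjacent neighbors in $G[C]$, so by
  Dirac's theorem $G[C]$ has a hole $F$. At each of its vertices $z$,
  the hole $F$ uses the edge $zz^*$, for it cannot use two edges of a
  triangle. These edges form a perfect matching of $F$, so $F$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:col}]
  Let $G$ be a counterexample with as few vertices as possible. It has
  no vertex of degree at most two, since such a vertex could be colored
  last. It has no clique cutset, since 3-colorings of the two sides
  could be made to agree on the clique. Let $F$ be the hole given by
  Theorem~\ref{th:even}, and 3-color $G\sm F$. Each vertex of $F$ has
  one neighbor outside $F$, and so has two available colors.

  If all vertices of $F$ have the same two available colors, use them
  alternately. Otherwise, number $F$ cyclically as $v_1,\dots,v_k$ so
  that some color is available at $v_1$ but not at $v_k$. Give it to
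  $v_1$, and color $v_2,\dots,v_k$ in order, each with an available
  color different from that of its predecessor. In both cases $G$ is
  3-colored, a contradiction.
\end{proof}

\end{document}
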